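\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\hA}{\widehat A}
\newcommand{\hz}{{\hat 0}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\title[Splitting maps for Hilbert schemes of planar curves]{Splitting maps for the homology of Hilbert schemes of reducible locally planar curves}
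\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a reduced projective curve $C$ with planar singularities and $m$ irreducible components. Kivinen showed that a subalgebra $A$ of the Weyl algebra of $\A^{2m}$ acts on $V=\bigoplus_n H_*(C^{[n]},\Q)$. We extend this action to a subalgebra $\hA$ which contains a nonzero right ideal of the Weyl algebra and is the largest possible of its shape. Over $\hA$ the module $V$ has finite length, and we determine its composition factors. We also prove Kivinen's conjectural presentation of $V$ for the curves $v^m=u^{km}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper a \emph{curve} is a reduced projective complex curve with planar singularities, possibly disconnected. Fix a curve $C$ with irreducible components $C_1,\dots,C_m$. Our subject is the space $V=V(C)=\bigoplus_{n\ge0}H_*(C^{[n]},\Q)$, bigraded by $n$ and homological degree.

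For $m=1$, Maulik--Yun and Migliorini--Shende \cite{MY,MS} computed $V$ from the compactified Jacobian $\overline J$. Rennemo \cite{R} explained their formula: the Weyl algebra of $\A^2$ acts on $V$, and $V\cong H_*(\overline J)\otimes\Q[x,y]$. For arbitrary $m$, Migliorini--Shende--Viviani \cite{MSV} computed $V$ as a bigraded vector space. Kivinen \cite[Theorem 1.1]{K1} proved that $V$ is a bigraded module over
\[
A=\Q\Big\langle x_1,\dots,x_m,\ \partial_{y_1},\dots,\partial_{y_m},\ \sum_i y_i,\ \sum_i\partial_{x_i}\Big\rangle\ \subset\ \cD:=\mathrm{Weyl}(\A^{2m}),
\]
where $x_i$ and $y_i$ have bidegrees $(1,0)$ and $(1,2)$. He observed that for a pair of lines the action does not extend to $\cD$. The algebra $A$ is too small to control $V$ as in Rennemo's theorem. Indeed, for $m\ge2$ its central element $\partial_{y_1}-\partial_{y_2}$ is locally nilpotent but not nilpotent on $V$, so $V$ is not finitely generated.

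To state our extension, put $d_i=\partial_{y_i}$, $x_{ij}=x_i-x_j$, $d_{ij}=d_i-d_j$, and
\[
P=\Q[x_1,\dots,x_m,d_1,\dots,d_m],\qquad I_{ij}=(x_{ij},d_{ij})\subset P,\qquad n_{ij}=\operatorname{length}(C_i\cap C_j).
\]
For a set partition $\lambda$ of $\{1,\dots,m\}$, let $A_\lambda\subset\cD$ be generated by $P$ and the elements $\mu_+^S=\sum_{i\in S}y_i$ and $\mu_-^S=\sum_{i\in S}\partial_{x_i}$, for the blocks $S\in\lambda$. The partition $\hat1$ with one block gives $A$, and the partition $\hz$ into singletons gives $\cD$. With $i<j$ running over the pairs separated by $\lambda$, set
\[
\delta_\lambda=\sum n_{ij},\qquad \Delta_\lambda(\xi)=\prod(\xi_i-\xi_j)^{n_{ij}},\qquad J_\lambda=\bigcap I_{ij}^{n_{ij}}.
\]
Let $C_S=\bigcup_{i\in S}C_i$. If $C_S$ is connected, let $\mathsf J_S(q,t)=\sum_{i,l}q^it^l\dim\operatorname{Gr}_iH^l(\overline J_{C_S})$ be the Poincar\'e polynomial of a fine compactified Jacobian of $C_S$ with its perverse filtration, as in \cite{MSV}. Otherwise let $\mathsf J_S=0$.

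\begin{theorem}\label{thm:main}
For every curve $C$ there are bigraded ideals $\fc_\lambda\subset P$, with
\begin{equation}\label{eq:bounds}
\Delta_\lambda(sx+s'd)\in\fc_\lambda\subset J_\lambda\qquad\text{for all }s,s'\in\Q,
\end{equation}
such that the following hold.
\begin{enumerate}
\item $\hA=\sum_\lambda\fc_\lambda A_\lambda$ is a subalgebra of $\cD$ containing $A$. The action of $A$ on $V$ extends to a faithful bigraded action of $\hA$.
\item If $g\in P$ and the action of $A$ extends in any way to a subalgebra of $\cD$ containing $gA_\lambda$, then $g\in\fc_\lambda$.
\item $V$ has finite length over $\hA$. Up to shift, its composition factors are pairwise non-isomorphic simple modules $L_\lambda=\Q[x_S,y_S:S\in\lambda]$, one for each partition with all $C_S$ connected. The graded multiplicity of $L_\lambda$ is $(qt^2)^{\delta_\lambda}\prod_{S\in\lambda}\mathsf J_S(q,t)$.
\end{enumerate}
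\end{theorem}

\begin{remark}
In particular $\prod_{i<j}d_{ij}^{n_{ij}}\cdot D$ and $\prod_{i<j}x_{ij}^{n_{ij}}\cdot D$ act on $V$ for \emph{every} $D\in\cD$, and for no curve can an exponent be lowered. The whole of $\cD$ acts if and only if the components are disjoint. We do not claim that $\hA$ is maximal among subalgebras of other shapes.
\end{remark}

\begin{remark}
The proof rests on surjective $A$-linear \emph{splitting maps} $V\to\bigotimes_{S\in\lambda}V(C_S)$ with kernel $\ker\Delta_\lambda(x)$. Thus $V$ modulo its $\Q[x_1,\dots,x_m]$-torsion is the free module $\bigotimes_iV(C_i)$. Taking dimensions in (3) gives the formula of \cite{MSV}. We use that formula only to identify the multiplicities.
\end{remark}

Often the upper bound in \eqref{eq:bounds} is attained for $\lambda=\hz$. Choose smooth points $c_i\in C_i$ of $C$ and put $U=C\setminus\{c_1,\dots,c_m\}$.

\begin{theorem}\label{thm:haiman}
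Suppose that no point of $C$ lies on three components, or that all $U^{[n]}$ have pure cohomology. Then $\fc_\hz=J_\hz$. So for $g\in P$, the action extends to a subalgebra containing $g\cD$ if and only if $g\in\bigcap_{i<j}I_{ij}^{n_{ij}}$.
\end{theorem}

We have not been able to decide whether this equality holds for all curves.

Section \ref{sec:geom} realizes the Hilbert schemes of a partial normalization as critical loci. Section \ref{sec:def} defines the splitting maps and $\hA$, and Section \ref{sec:rel} proves the relations these maps satisfy. Theorem \ref{thm:main} and the first case of Theorem \ref{thm:haiman} are proved in Section \ref{sec:main}. Section \ref{sec:ex} treats the pure case and proves the following statement. It was conjectured by Kivinen \cite[\S1.3]{K2} for $v^m=u^{km}$, and the case $m=2$, $k=1$ is the node computed in \cite{K1}.

\begin{theorem}\label{thm:conj}
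Let $k\ge1$ and let $\rho_1,\dots,\rho_m\in\C$ be distinct. Let $C$ be obtained from $\{\prod_i(v-\rho_iu^k)=0\}\subset\A^2$ by adding one smooth point to each component. Then, as a bigraded $A$-module,
\[
V\cong\frac{\Q[x_1,\dots,x_m,y_1,\dots,y_m]}{\sum_{i<j}\sum_{l=1}^k(x_i-x_j)^l\ker(\partial_{y_i}-\partial_{y_j})^l}.
\]
\end{theorem}

Our maps are modelled on the link splitting maps of Gorsky and Hogancamp \cite{GH} in $y$-ified Khovanov--Rozansky homology. The ideals $J_\hz$ occur there and for affine Springer fibers \cite{K2,T}. The analogy comes from the conjecture of \cite{ORS}, which is false in general \cite{Su}, and we use no link homology. Other Hecke actions have been constructed since \cite{K1}, on punctual Hilbert schemes \cite{GK} and on stable pairs \cite{Z}. To our knowledge they do not give a larger subalgebra of $\cD$ acting on $V$.

\begin{remark}
For a node, the critical locus of Proposition \ref{prop:morse} appears in \cite{Pe}. Critical loci of functions on a versal base were used for sheaves on space curves by Maulik and Toda \cite{MT}, and our tangent computation is close to that of \cite{FGS}. The reduction to two components in Section \ref{sec:ex} is the Chang--Skjelbred argument, applied to affine Springer fibers in \cite{GKM,K2}.
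\end{remark}

\section{Geometry of the relative Hilbert schemes}\label{sec:geom}

At each singular point $p$ of $C$ choose an analytic neighbourhood $\{F_p(u,v)=0,\ |u|<1\}$, disjoint from the others and from the $c_i$. Here $F_p$ is a Weierstrass polynomial in $v$ of degree $r_p$, holomorphic near $|u|\le1$, whose discriminant vanishes there only at $u=0$. Let $e$ bound the orders of these discriminants and fix $N\ge5e$. Let $E_p$ be the space of polynomials of degree $<N$ in $u$ and $<r_p$ in $v$, and let $B$ be a small ball around $0$ in $\bigoplus_pE_p$.

For $b=(G_p)\in B$, the curves $F_p=0$ and $F_p+G_p=0$ are canonically isomorphic unramified covers of $\frac12<|u|<1$. Gluing along these annuli gives a proper flat analytic family $\cC\to B$ with fibers $C_b$, central fiber $C$, and constant sections $c_i$. Since $u^e\in(F_p,\partial_vF_p)$, it is \emph{locally versal}: $B$ maps submersively to the product of the miniversal deformation spaces of the singular points. We treat spaces over $B$ as germs along the central fiber.

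\begin{proposition}\label{prop:known}
\begin{enumerate}
\item For a locally versal family, the relative Hilbert scheme $\cC^{[n]}$ and the nested one $\cC^{[n-1,n]}$ are smooth of dimension $\dim B+n$.
\item For any curve, the points of $C^{[n]}$ or $C^{[n-1,n]}$ whose support meets the singular locus of $C$ form a closed subset of dimension $<n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is \cite[Proposition 17]{Sh} and \cite[\S2]{K1}. Part (2) holds because the punctual Hilbert scheme of length $l$ in the plane, and the punctual nested scheme of lengths $(l-1,l)$, have dimension $l-1$; see \cite{Br,Ch}.
\end{proof}

Hence $H_{2n}(C^{[n]})$ has a basis $[M_a]$ indexed by $a\in\mathbb N^m$ with $|a|=n$. Here $M_a$ is the closure of the set of subschemes of $C^{sm}$ having length $a_i$ on $C_i$.

Fix a singular point $p$ and drop the subscript $p$ from $F,G,E,r$. Fix $S\subset\{1,\dots,m\}$ such that $p$ lies on $C_S$ and on the complementary subcurve, and let $F=F'F''$ be the corresponding factorization into monic polynomials. The \emph{cut} $\wt C\to C$ is the partial normalization which separates $F'=0$ from $F''=0$ at $p$ and changes nothing else. The curve $\wt C$ has the same components as $C$. Put
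\[
\Delta_p(\xi)=\prod_{i\in S,\ j\notin S}(\xi_i-\xi_j)^{(C_i\cdot C_j)_p},\qquad\delta=\deg\Delta_p .
\]
The resultant of $F'$ and $F''$ vanishes to order $\delta\le e$.

\begin{lemma}\label{lem:base}
The factorizations $F+G=F'_bF''_b$ with monic factors close to $F',F''$ are parametrized by a submanifold $\wt B\subset B$ of codimension $\delta$. The resulting deformation $\wt\cC\to\wt B$ of $\wt C$ is locally versal. There is a disc through $0$ in $\wt B$ along which each $C_i$ deforms to a subcurve $C_{i,b}$, and which contains a point $b$ such that $\{F'_b=F''_b=0\}$ consists of $\delta$ nodes of $C_b$.
\end{lemma}

\begin{proof}
Let $\cH$ be the Banach algebra of functions continuous on $|u|\le1$ and holomorphic inside. The derivative $(\dot F',\dot F'')\mapsto\dot F'F''+F'\dot F''$ of the multiplication of monic polynomials is $\cH$-linear, and its determinant is the resultant. So it is injective, and its image has codimension $\delta$ in $\cH[v]_{<r}$ and contains $u^\delta\cH[v]_{<r}$. The space $E$ is complementary to $u^N\cH[v]_{<r}$. The implicit function theorem therefore gives $\wt B$, and any $(\dot F',\dot F'')$ agrees modulo $u^{N-e}$ with a tangent vector to $\wt B$. Since $N-e\ge e$, this proves local versality.

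Apply the same argument to the factorization of $F$ with one factor $F_i$ for each component through $p$, leaving the other singular points undeformed. We get a submanifold $B_1\subset\wt B$ along which all components persist and the values $F_{i,b}(0,0)$ have independent differentials. So any two, respectively three, of the $F_{i,b}$ cut out a submanifold of codimension two, respectively three, in $B_1\times\C^2$. By Sard's theorem, for almost all $b\in B_1$ the curves $F_{i,b}=0$ meet pairwise transversally and no three meet. Join such a $b$ to $0$ by a disc in $B_1$.
\end{proof}

Put $X_n=\cC^{[n]}$ and $Y_n=\wt\cC^{[n-\delta]}$. Thus $Y_\delta=\wt B$, and $Y_n=\emptyset$ for $n<\delta$. Multiplication by the conductor, given near $p$ by
\[
(\cI',\cI'')\longmapsto F''_b\cI'\oplus F'_b\cI'',
\]
defines a closed embedding $\tau:Y_n\to X_n$ of manifolds, of codimension $2\delta$.

For $|u|=1$, the roots of $F+G$ fall into those near the roots of $F'$ and those near the roots of $F''$. Let $\Sigma_b(u)$ be the sum of the first group, and set
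\[
f(b)=\frac1{2\pi\sqrt{-1}}\oint_{|u|=1}\Sigma_b(u)\,du .
\]
We regard $f$ as a function on any space over $B$. It vanishes on $\wt B$, where $\Sigma_b$ is holomorphic in the disc.

To find the critical points of $f$, let $\Lambda$ be a local Artinian $\C$-algebra and $O=\Lambda\{u\}$. Take a $\Lambda$-point of $X_n$ whose closed point lies over $0$, and let $\cI\subset O[v]/(F+G)$ be the stalk at $p$ of its ideal. Then $\cI$ is $\Lambda$-flat with torsion-free reduction, hence free of rank $r$ over $O$. The matrix $M$ of $v$ on $\cI$ has characteristic polynomial $F+G$. A tangent vector at this point, that is, an extension to $\Lambda[\eta]/(\eta^2)$, replaces $M$ by $M+\eta\dot M$ for a matrix $\dot M$ over $O$.

\begin{lemma}\label{lem:lift}
Every matrix $\dot M$ over $O$ along which the derivative of the characteristic polynomial lies in $E\otimes\Lambda$ comes from a tangent vector.
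\end{lemma}

\begin{proof}
Let $O'=O[\eta]/(\eta^2)$. Let $\cI_1$ be $O'^r$ with $v$ acting by $M+\eta\dot M$, and let $H$ be the characteristic polynomial. Taking the coefficient of $v^{r-1}$ identifies $\Hom_{O'[v]}(\cI_1,O'[v]/(H))$ with $\Hom_{O'}(\cI_1,O')$, and likewise modulo $\eta$. Linear forms on a free module lift, so the inclusion of $\cI$ lifts to a map $\cI_1\to O'[v]/(H)$. By the local flatness criterion this map is injective with cokernel flat over $\Lambda[\eta]/(\eta^2)$. Away from $p$, take the trivial deformation.
\end{proof}

\begin{proposition}\label{prop:morse}
The critical locus of $f$ on $X_n$ equals $Y_n$ as a complex space. Hence near each point of $Y_n$ there are coordinates in which $f=\zeta_1^2+\dots+\zeta_{2\delta}^2$ and $Y_n=\{\zeta=0\}$.
\end{proposition}

\begin{proof}
Over $O[u^{-1}]$ the factorization $F=F'F''$ lifts uniquely to $F+G$. Let $\Pi\in O[u^{-1}][v]/(F+G)$ be the idempotent of the first factor, viewed as a polynomial in $M$. At our $\Lambda$-point, $f=\Res_{u=0}\tr(\Pi M)\,du$. Differentiating $\Pi^2=\Pi$ shows that $\dot\Pi$ is off-diagonal with respect to $\Pi$, so $\tr(\dot\Pi M)=0$. Thus
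\begin{equation}\label{eq:df}
df(\dot M)=\Res_{u=0}\tr(\Pi\dot M)\,du .
\end{equation}
At a $\Lambda$-point of $Y_n$ the idempotent preserves $\cI$, so its matrix has no pole and $df=0$. Hence the critical locus contains $Y_n$. As $Y_n$ is smooth, it suffices to prove the reverse inclusion on points with values in $\Lambda=\C[\varepsilon]/(\varepsilon^2)$.

For this $\Lambda$ we have two bounds. First, if $D_0+\varepsilon D_1$ is the discriminant, then $(D_0+\varepsilon D_1)(D_0-\varepsilon D_1)=D_0^2$, so $u^{2e}\in(F+G,\partial_v(F+G))$. Second, modulo $\varepsilon$ the polynomial $\Pi$ has a pole of order at most $e$. For any lift $\Pi_0$ of this reduction we have $\Pi=3\Pi_0^2-2\Pi_0^3$, so $u^{3e}\Pi\in O[v]/(F+G)$.

Let $\dot M$ be arbitrary. Write the derivative of the characteristic polynomial along $\dot M$ as $\dot G+u^NH$, with $\dot G\in E\otimes\Lambda$. By Cayley--Hamilton, the derivative along $h(M)$, for $h\in O[v]$, is the remainder of $-h\,\partial_v(F+G)$ modulo $F+G$. By the first bound this equals $u^NH$ for some $h$ divisible by $u^{3e}$. By the second bound $\tr(\Pi h(M))$ has no pole. So Lemma \ref{lem:lift} applies to $\dot M-h(M)$, which gives the same residue as $\dot M$.

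At a critical point the residue \eqref{eq:df} therefore vanishes for all $\dot M$, so the matrix of $\Pi$ has no pole. Then $\cI=\Pi\cI\oplus(1-\Pi)\cI$. The characteristic polynomials of the summands give a factorization $F+G=F'_bF''_b$ over $O$. By uniqueness it extends over the disc, so it is a $\Lambda$-point of $\wt B$. The summand $\Pi\cI$ is killed by $F'_b$ and hence lies in $(F''_b)$; similarly for the other summand. So the point lies in $Y_n$. The last assertion is the holomorphic Morse--Bott lemma.
\end{proof}

\section{Definition of the algebra $\hA$}\label{sec:def}

We first recall the action of $A$ from \cite{R,K1}. Let $\iota_i:C^{[n]}\to C^{[n+1]}$ add the point $c_i$. Locally in the analytic topology this is an inclusion $Z\times\{0\}\subset Z\times\C$. One sets $x_i=\iota_{i*}$ and $d_i=\iota_i^!$. The operator $\mu_+=\sum y_i$ is pull-push from $C^{[n]}$ to $C^{[n+1]}$ through $C^{[n,n+1]}$, and $\mu_-=\sum\partial_{x_i}$ is pull-push in the other direction. The Gysin maps are restricted from the smooth total spaces of a locally versal family. They do not depend on the family, since each such family is a pullback of the versal one along a map transverse to the relative Hilbert schemes.

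The operator $z_i=x_id_i$ is cap product with the class of the divisor $\iota_i(C^{[n-1]})$, which we also call $z_i$. The operator $d_i$ acts on $[M_a]$ by lowering $a_i$ by one, and kills it if $a_i=0$. For a disjoint union of curves, $V$ is the tensor product and $\mu_\pm$ is the sum of the operators of the factors. In particular
\[
V_\lambda:=V\Big(\bigsqcup_{S\in\lambda}C_S\Big)=\bigotimes_{S\in\lambda}V(C_S)
\]
is an $A_\lambda$-module.

\begin{lemma}\label{lem:alg}
\begin{enumerate}
\item Let $\Delta$ be a product of differences $\xi_i-\xi_j$. An $A$-module killed by $\Delta(z)$ is killed by $\Delta(sx+s'd)$ for all $s,s'\in\Q$.
\item If $\lambda$ separates $i$ and $j$, then on every $A_\lambda$-submodule of $V_\lambda$ the operator $x_{ij}$ is injective and $d_{ij}$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The annihilator in $P$ is stable under $\operatorname{ad}\mu_-=\sum\partial/\partial x_i$ and $\operatorname{ad}\mu_+=-\sum\partial/\partial d_i$. Hence it is stable under the translation $x_i\mapsto x_i+s'$, $d_i\mapsto d_i+s$, and contains $\Delta(z+sx+s'd)$. Take the part of top degree in $(s,s')$.

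(2) If $[D,T]=1$ and $D$ is locally nilpotent on a rational vector space, then that space is $\Q[T]\otimes\ker D$ \cite[\S3]{R}. Apply this to $(\mu_-^S,x_{ij})$ and $(d_{ij},\mu_+^S)$, where $S$ is the block of $i$.
\end{proof}

\subsection{The splitting map of a cut}

Fix a cut $\wt C\to C$. On spaces over $B$ consider the vanishing cycle functor
\[
\phi(\mathcal F)=\big(R\Gamma_{\{\operatorname{Re}f\ge0\}}\mathcal F\big)\big|_{f=0}
\]
and its natural map to $\mathcal F|_{f=0}$; see \cite[\S8.6]{KS}. In the coordinates of Proposition \ref{prop:morse}, the set $\{\operatorname{Re}f<0\}$ has the homotopy type of $S^{2\delta-1}$. So $\phi(\Q_{X_n})=\tau_*\mathfrak o_n[-2\delta]$, where $\mathfrak o_n$ is a rank one orientation sheaf on $Y_n$.

Trivialize $\mathfrak o_\delta$ on the ball $Y_\delta=\wt B$ by an integral generator. Consider the open subset of $Y_n$ where the subscheme of length $n-\delta$ lies over the smooth locus of $C_b$. Near it, $X_n$ is identified with $X_\delta\times_B(\cC^{sm})^{[n-\delta]}$, which is smooth over $X_\delta$. So there $\mathfrak o_n$ is the pullback of $\mathfrak o_\delta$. By Proposition \ref{prop:known}, the complement is a nowhere dense analytic subset of the manifold $Y_n$. The trivialization therefore extends uniquely to $Y_n$, and we obtain morphisms
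\begin{equation}\label{eq:theta}
\tau_*\Q_{Y_n}[-2\delta]\longrightarrow\Q_{X_n\cap\{f=0\}} .
\end{equation}

\begin{definition}
The \emph{splitting map} $\sigma:V(C)\to V(\wt C)$ is the transpose of the map induced by \eqref{eq:theta} on the cohomology of the central fibers. It has bidegree $(-\delta,-2\delta)$.
\end{definition}

\begin{theorem}\label{thm:rel}
The map $\sigma$ is $A$-linear. After replacing $\sigma$ by $-\sigma$ if necessary,
\[
\tau_*\sigma=\Delta_p(z)\ \text{ on }V(C),\qquad\sigma\tau_*=\Delta_p(z)\ \text{ on }V(\wt C).
\]
\end{theorem}

We prove this in Section \ref{sec:rel} and draw the consequences now.

\subsection{Partitions and layers}

Write $\nu\le\lambda$ if $\nu$ refines $\lambda$, and then put $\Delta_{\lambda\nu}=\Delta_\nu/\Delta_\lambda$.

\begin{proposition}\label{prop:sigma}
For $\nu\le\lambda$ there are surjective $A_\lambda$-linear maps $\sigma_{\lambda\nu}:V_\lambda\to V_\nu$ of bidegree $(\delta_\lambda-\delta_\nu)(1,2)$, satisfying $\sigma_{\nu\kappa}\sigma_{\lambda\nu}=\sigma_{\lambda\kappa}$. The kernel of $\sigma_{\lambda\nu}$ is killed by all $\Delta_{\lambda\nu}(sx+s'd)$, and it equals $\ker\Delta_{\lambda\nu}(x)^l$ for every $l\ge1$.
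\end{proposition}

\begin{proof}
For each $S\in\lambda$, separate $C_S$ into the subcurves prescribed by $\nu$ by a sequence of cuts. Compose the splitting maps and take the tensor product over $S$. This gives an $A_\lambda$-linear map $\sigma$. The composite $\tau$ of the embeddings is multiplication by the conductor, so it does not depend on the sequence. Since $\tau^*z_i=z_i$ for each cut, Theorem \ref{thm:rel} gives $\tau_*\sigma=\Delta(z)$ and $\sigma\tau_*=\Delta(z)$ with $\Delta=\Delta_{\lambda\nu}$, after adjusting the sign of $\sigma$.

So $\Delta(z)$ kills the kernel and cokernel of $\sigma$. By Lemma \ref{lem:alg}(1), so does $\Delta(sx+s'd)$. By Lemma \ref{lem:alg}(2), $\Delta(d)$ is surjective on $V_\nu$, so the cokernel is zero. Also $\Delta(x)$ is injective on $V_\nu$, so the kernel is $\ker\Delta(x)^l$.

If $\sigma'$ comes from another sequence of cuts, then $\Delta(z)\sigma=\sigma'\tau_*\sigma=\sigma'\Delta(z)$. The image of $\sigma-\sigma'$ is thus an $A$-submodule of $V_\nu$ killed by $\Delta(z)$, hence by $\Delta(x)$. So $\sigma=\sigma'$, which also proves transitivity.
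\end{proof}

Since $\Delta_{\lambda\nu}(d)$ is central in $A_\lambda$ and kills $\ker\sigma_{\lambda\nu}$, there is a unique $A_\lambda$-linear \emph{gluing map} $\gamma_{\lambda\nu}:V_\nu\to V_\lambda$, of bidegree $(0,0)$, with
\[
\gamma_{\lambda\nu}\sigma_{\lambda\nu}=\Delta_{\lambda\nu}(d),\qquad\sigma_{\lambda\nu}\gamma_{\lambda\nu}=\Delta_{\lambda\nu}(d).
\]
These maps are transitive too. We abbreviate $\sigma_\nu=\sigma_{\hat1\nu}$ and $\gamma_\nu=\gamma_{\hat1\nu}$. The \emph{layer} of $\nu$ is the $A_\nu$-module
\[
V_\nu^\circ=\bigcap_{\kappa<\nu}\ker\sigma_{\nu\kappa}\subset V_\nu .
\]
It suffices to intersect over the $\kappa$ that split one block. So $V_\nu^\circ=\bigotimes_{S\in\nu}V^\circ(C_S)$, where $V^\circ$ denotes the layer of the one-block partition. By Lemma \ref{lem:alg}(2), $\sigma_\nu\gamma_\nu V_\nu^\circ=V_\nu^\circ$.

\begin{proposition}\label{prop:layers}
We have
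\[
V=\sum_\nu\gamma_\nu V_\nu^\circ,\qquad\ker\sigma_\lambda=\sum_{\nu\not\le\lambda}\gamma_\nu V_\nu^\circ .
\]
Let $V_{\le l}$ be the common kernel of the $\sigma_\nu$ for $\nu$ with more than $l$ blocks. Then $0=V_{\le0}\subset\dots\subset V_{\le m}=V$, and the $\sigma_\nu$ induce isomorphisms $V_{\le l}/V_{\le l-1}\cong\bigoplus_{|\nu|=l}V_\nu^\circ$.
\end{proposition}

\begin{proof}
Let $\nu\not\le\lambda$ and $w=\sigma_\nu w'\in V_\nu^\circ$. The common refinement $\kappa=\lambda\wedge\nu$ is strictly finer than $\nu$, so $\sigma_\kappa w'=0$. Hence $\sigma_\lambda w'$ is killed by $\Delta_{\lambda\kappa}(d)$, which divides $\Delta_\nu(d)$. Since $\gamma_\nu w=\Delta_\nu(d)w'$, we get $\sigma_\lambda\gamma_\nu w=0$. This gives one inclusion for $\ker\sigma_\lambda$. It also gives surjectivity in the last assertion, where injectivity holds by definition.

For $w\in V$ let $\Omega(w)=\{\nu:\sigma_\nu w\ne0\}$, a set closed under coarsening. If $\nu$ is minimal in $\Omega(w)$, then $\sigma_\nu w\in V_\nu^\circ$, so $\sigma_\nu w=\sigma_\nu\gamma_\nu w'$ for some $w'\in V_\nu^\circ$. By the first paragraph, $\Omega(w-\gamma_\nu w')\subset\Omega(w)\setminus\{\nu\}$. By induction $w\in\sum_{\nu\in\Omega(w)}\gamma_\nu V_\nu^\circ$, which proves both formulas.
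\end{proof}

\begin{definition}\label{def:alg}
Put
\[
\fa_\nu=\Ann_P(V_\nu^\circ),\qquad\fc_\lambda=\Ann_P(\ker\sigma_\lambda)=\bigcap_{\nu\not\le\lambda}\fa_\nu,\qquad\hA=\sum_\lambda\fc_\lambda A_\lambda .
\]
\end{definition}

The two expressions for $\fc_\lambda$ agree by Proposition \ref{prop:layers}, since $V_\nu^\circ$ and $\gamma_\nu V_\nu^\circ$ are quotients of each other. Note that $\fc_{\hat1}=P$.

\section{Proof of the splitting relations}\label{sec:rel}

\subsection{Proof that $\sigma$ is $A$-linear}

Each of $x_i,d_i,\mu_\pm$ is the transpose of an operator $\beta_*\alpha^*$ attached to a diagram of manifolds
\[
X_n\xleftarrow{\ \alpha\ }\Gamma\xrightarrow{\ \beta\ }X_{n'},
\]
proper over $B$. Here $\Gamma$ is the graph of $\iota_i$ or the nested Hilbert scheme. With $c=\dim X_{n'}-\dim\Gamma$, the operator is induced on central fibers by the orientation isomorphism $\alpha^*\Q\to\beta^!\Q[2c]$.

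Base change gives natural maps $\alpha^*\phi\to\phi\alpha^*$ and $\phi\beta^!\to\beta^!\phi$. They are local on $\Gamma$ and compatible with $\phi\to(-)|_{f=0}$. Applying $\phi$ to the orientation therefore gives a commutative square on $\Gamma\cap\{f=0\}$:
\[
\begin{CD}
\alpha^*\tau_*\Q_{Y_n}[-2\delta]@>{\psi}>>\beta^!\tau_*\Q_{Y_{n'}}[2c-2\delta]\\
@VVV @VVV\\
\alpha^*\Q@>>>\beta^!\Q[2c].
\end{CD}
\]
The vertical maps come from \eqref{eq:theta}. It remains to identify $\psi$.

The set $\wt\Gamma=\alpha^{-1}(Y_n)\cap\beta^{-1}(Y_{n'})$ is the corresponding graph or nested Hilbert scheme for the locally versal family $\wt\cC$. Its dimension is $\dim Y_{n'}-c$. Since $Y_{n'}$ is smooth, adjunction identifies $\psi$ with a class in $H^{BM}_{2\dim\wt\Gamma}(\wt\Gamma)$. Such a class is a combination of the components of $\wt\Gamma$.

By Proposition \ref{prop:known}(2), we may read off the coefficients at points whose subschemes lie over the smooth locus of $C_b$. Near such a point, the diagram is the product of $X_\delta$ with the analogous diagram of symmetric powers of a union of discs. Both $f$ and our trivializations come from the factor $X_\delta$. So all coefficients are $1$ and $\psi=[\wt\Gamma]$. This class defines the corresponding operator for $\wt C$, and the square shows that $\sigma$ intertwines the two operators.

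\subsection{Proof that $\tau_*\sigma$ and $\sigma\tau_*$ equal $\Delta_p(z)$}

Let $\theta_n\in H^{2\delta}(C^{[n]})$ be the image of $1$ under \eqref{eq:theta}. Composing \eqref{eq:theta} with $\Q\to\tau_*\Q$ in the two possible orders gives cup product with $\theta_n$ and with $\tau^*\theta_n$. Thus $\tau_*\sigma=\theta_n\cap$ and $\sigma\tau_*=\tau^*\theta_n\cap$. It suffices to prove $\theta_n=\pm\Delta_p(z)$ with a sign independent of $n$. For $n<\delta$ both sides vanish for dimension reasons.

\emph{The case $n=\delta$.} The pairing of $\Delta_p(z)$ with $[M_a]$ is the coefficient of $\xi^a$ in $\Delta_p(\xi)$. To compute $\langle\theta_\delta,[M_a]\rangle$, take the disc and the point $b$ of Lemma \ref{lem:base}. Over the disc, form the closure of the set of subschemes of the smooth locus having length $a_i$ on the deformation of $C_i$. By Proposition \ref{prop:known}(2), its fibers as cycles are $[M_a]$ over $0$ and the analogous reduced cycle $[M_a(b)]$ over $b$. The morphism \eqref{eq:theta} is defined over the whole disc, so we may compute the pairing on $C_b^{[\delta]}$.

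There the class is supported at the single point $Z$ of $Y_\delta$ over $b$, the set of $\delta$ nodes. Near $Z$, the space $C_b^{[\delta]}$ is a product of $\delta$ nodes. It has $2^\delta$ smooth branches of dimension $\delta$, obtained by choosing one branch at each node. A branch lies in $M_a(b)$ exactly when $C_{i,b}$ is chosen $a_i$ times for every $i$.

Use the coordinates of Proposition \ref{prop:morse} at $Z$. The submanifold $\{\operatorname{Im}\zeta=0\}$ lies in $\{\operatorname{Re}f\ge0\}$ and meets $\{f=0\}$ in $Y_\delta$. Its Thom class generates $\phi(\Q)$, so up to sign \eqref{eq:theta} is the restriction of this Thom class. Each branch therefore contributes the local degree of the map $\operatorname{Im}\zeta$ from the branch to $\mathbb R^{2\delta}$.

Since $Y_\delta\to B$ is an immersion, $T_ZC_b^{[\delta]}$ injects into the normal space $\C^{2\delta}$ of $Y_\delta$. Since $f$ vanishes on a branch, its tangent space $L$ is a maximal isotropic subspace for $\sum\zeta_l^2$. Such an $L$ contains no nonzero real vector, so the local degree is the sign of the isomorphism $\operatorname{Im}:L\to\mathbb R^{2\delta}$. This sign is constant on each of the two families of maximal isotropic subspaces. A real reflection changes it, so it distinguishes the families.

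Changing the choice at one node replaces $L$ by a subspace meeting it in codimension one, which lies in the other family. So, up to an overall sign, a branch contributes $(-1)^l$, where $l$ is the number of nodes at which $F''_b=0$ is chosen. Exactly $(C_i\cdot C_j)_p$ of the nodes join $C_{i,b}$ to $C_{j,b}$, for $i\in S$ and $j\notin S$. The sum over the branches of $M_a(b)$ is thus the coefficient of $\xi^a$ in $\Delta_p(\xi)$. Fix the sign of $\sigma$ so that $\theta_\delta=\Delta_p(z)$.

\emph{The case $n>\delta$.} Let $w\in H_{2\delta}(C^{[n]})$ and $l=n-\delta$. Then $\langle\theta_n,w\rangle=\deg\sigma w$. Also $\langle\Delta_p(z),w\rangle=\deg\Delta_p(d)w$, because the $x_i$ preserve the degree of zero-cycles. For any curve, $H_0(C^{[l]})$ is spanned by the classes $x^a\cdot1$ with $|a|=l$, so on it $\deg\circ\,\mu_-^l=l!\deg$. Both $\sigma$ and $\Delta_p(d)$ commute with $\mu_-$. The case $n=\delta$ now gives
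\[
l!\,\deg\sigma w=\deg\sigma\mu_-^lw=\deg\Delta_p(d)\mu_-^lw=l!\,\deg\Delta_p(d)w .
\]
This completes the proof of Theorem \ref{thm:rel}.\qed

\section{Proof of the main theorem}\label{sec:main}

\subsection{Proof that $\hA$ acts}

The ideal $\fa_\nu$ is stable under commutators with $\mu_\pm^S$ for $S\in\nu$, so $A_\nu\fa_\nu=\fa_\nu A_\nu$. We claim that
\[
\fc_\lambda A_\lambda\cdot\fc_{\lambda'}A_{\lambda'}\subset\fc_{\lambda\wedge\lambda'}A_{\lambda\wedge\lambda'}.
\]
Moving $A_\lambda$ to the right produces coefficients $gg'$, where $g\in\fc_\lambda$ and $g'$ is an iterated commutator of an element of $\fc_{\lambda'}$ with operators $\mu_\pm^S$, $S\in\lambda$. Let $\nu\not\le\lambda\wedge\lambda'$. If $\nu\not\le\lambda$, then $g\in\fa_\nu$. Otherwise $\nu\not\le\lambda'$ and $A_\lambda\subset A_\nu$, so $g'\in\fa_\nu$. This proves the claim, and $\hA$ is a subalgebra.

Next, $A_\nu+\fa_\nu\cD$ is a subalgebra of $\cD$ containing $\hA$, and $\fa_\nu\cD$ is a two-sided ideal in it. Since $A_\nu$ is a direct summand of $\cD$ as a left $P$-module, the quotient is $A_\nu/\fa_\nu A_\nu$. So $\hA$ acts on each layer $V_\nu^\circ$. An element of $\fc_\lambda A_\lambda$ acts through $A_\nu$ if $\nu\le\lambda$, and by zero otherwise.

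To lift these actions to $V$, call an endomorphism $T$ of a $P$-module \emph{differential} if for each $h\in P$ we have $(\operatorname{ad}h)^lT=0$ for large $l$. Such operators form an algebra, and they preserve the subspace of vectors killed by a power of $h$. By the description of the kernels in Proposition \ref{prop:sigma}, a differential operator on $V$ descends to each $V_\nu$ and preserves $V_\nu^\circ$.

\begin{lemma}\label{lem:unique}
A differential operator $T$ on $V$ that induces zero on every layer is zero.
\end{lemma}

\begin{proof}
Let $h=\Delta_\nu(d)$ and $T'=T\gamma_\nu|_{V_\nu^\circ}$. The image of $T'$ lies in $\ker\sigma_\nu$, so $hT'=0$. Then $(\operatorname{ad}h)^lT=0$ gives $T'h^l=0$. As $h$ is surjective on $V_\nu^\circ$, we get $T'=0$. Now use $V=\sum_\nu\gamma_\nu V_\nu^\circ$.
\end{proof}

For $g\in\fc_\lambda$, let $\gamma_g:V_\lambda\to V$ be the $P$-linear map with $\gamma_g\sigma_\lambda=g$. For $D\in A_\lambda$ put
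\[
T_{g,D}=\gamma_gD\sigma_\lambda .
\]
This is a differential operator on $V$. If $\nu\le\lambda$, then $\sigma_\nu T_{g,D}=gD\sigma_\nu$. If $\nu\not\le\lambda$, then $T_{g,D}$ kills $\gamma_\nu V_\nu^\circ$ and so induces zero on $V_\nu^\circ$. Thus $T_{g,D}$ induces the action of $gD$ on every layer.

By Lemma \ref{lem:unique}, $gD\mapsto T_{g,D}$ is a well-defined algebra homomorphism $\hA\to\operatorname{End}(V)$. It is bigraded and extends the action of $A$. On the nonzero quotient $V_\hz$ it is the restriction of an action of the simple algebra $\cD$, so it is faithful. This proves Theorem \ref{thm:main}(1).

\subsection{Proof of maximality}

Suppose that $i,j$ lie in one block $S$ of $\nu$. Then $x_{ij}$ and $d_{ij}$ are nilpotent on $V_\nu^\circ$. Indeed, this layer is killed by $\Delta_{\nu\kappa}(x)$ and $\Delta_{\nu\kappa}(d)$ for all $\kappa<\nu$. If $\xi_i\ne\xi_j$, then $\Delta_{\nu\kappa}(\xi)\ne0$ for the partition $\kappa$ that splits off $\{l\in S:\xi_l=\xi_i\}$. So the Nullstellensatz applies.

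Now let the action extend to a subalgebra of $\cD$ containing $gA_\lambda$. Its elements act by differential operators, so it acts on the layers. Let $\nu\not\le\lambda$. Choose $i,j$ joined by $\nu$ and separated by $\lambda$, and let $S\in\lambda$ contain $i$. Then
\[
(\operatorname{ad}x_{ij})^l\big(g(\mu_-^S)^l\big)=(-1)^l\,l!\,g .
\]
For large $l$ the left side acts on $V_\nu^\circ$ by zero, since $x_{ij}$ is nilpotent there. Hence $g\in\fa_\nu$. This proves (2).

\subsection{Proof that $V$ has finite length}

Choose $i\in S$. The decomposition used in Lemma \ref{lem:alg}(2) gives
\[
V^\circ(C_S)=W_S\otimes\Q[x_i,\mu_+^S],\qquad W_S=V^\circ(C_S)\cap\ker d_i\cap\ker\mu_-^S .
\]
By Proposition \ref{prop:layers}, the Poincar\'e series satisfy
\[
\mathsf P_V(q,t)=\sum_\lambda(qt^2)^{\delta_\lambda}\prod_{S\in\lambda}\frac{\mathsf P_{W_S}(q,t)}{(1-q)(1-qt^2)} .
\]
The main theorem of \cite{MSV}, in its form for a single curve \cite[\S1]{MSV}, is the same identity with $\mathsf J_S$ in place of $\mathsf P_{W_S}$. To compare normalizations, use $p_a(C)-1=\delta_\lambda+\sum_S(p_a(C_S)-1)$. Both identities hold for every subcurve, so induction on $|S|$ gives $\mathsf P_{W_S}=\mathsf J_S$. In particular $W_S$ is finite-dimensional.

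The elements $x_{ij},d_{ij}$ with $i,j$ in one block of $\nu$ are central in $A_\nu$ and nilpotent on $\bigotimes_SW_S$. Choose a complete bigraded flag of this space that they preserve. It gives a filtration of $V_\nu^\circ$ by $A_\nu$-submodules, hence by $\hA$-submodules. Each quotient is a shift of $L_\nu=\Q[x_S,y_S]$, where $x_i,d_i,\mu_+^S,\mu_-^S$ act as $x_S,\partial_{y_S},y_S,\partial_{x_S}$ for $i\in S$.

The module $L_\nu$ is simple over $A_\nu$. So for $0\ne w\in L_\nu$ we have
\[
\hA w\supset\Delta_\nu(d)A_\nu w=\Delta_\nu(d)L_\nu=L_\nu,
\]
and $L_\nu$ is simple over $\hA$. It determines $\nu$, as the set of pairs with $x_{ij}L_\nu=0$. Finally, the $V_{\le l}$ are $\hA$-submodules, since differential operators preserve each $\ker\sigma_\nu$. This proves (3).

\subsection{Proof of the bounds on $\fc_\lambda$}\label{ss:bounds}

The lower bound in \eqref{eq:bounds} is part of Proposition \ref{prop:sigma}. For the upper bound, let $\nu_{ij}$ be the partition whose only non-singleton block is $\{i,j\}$. It suffices to prove
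\begin{equation}\label{eq:pair}
\fa_{\nu_{ij}}=I_{ij}^{n_{ij}} .
\end{equation}
Each $V(C_l)$ is faithful over $\Q[x_l,d_l]$, so we may assume $m=2$, and also $n:=n_{12}>0$. The ideal $\fc=\Ann_P(\ker\sigma_\hz)$ contains all $(sx_{12}+s'd_{12})^n$, hence $I_{12}^n$. It is bigraded and invariant under translations, so it is generated by monomials in $x_{12},d_{12}$.

Let $\Theta$ be cap product with the first Chern class of the tautological bundle $\mathcal O^{[l]}$ on each $C^{[l]}$. The bundle $\iota_i^*\mathcal O^{[l+1]}$ is an extension of $\mathcal O^{[l]}$ by the restriction of the universal ideal to $c_i$, whose class is $-z_i$. Therefore $[\Theta,x_i]=-x_i^2d_i$ and $[\Theta,d_i]=x_id_i^2$. So $\Theta$ is differential and preserves $\ker\sigma_\hz$, and the derivation $\operatorname{ad}\Theta$ of $P$ preserves $\fc$. Its double commutator with $\sum\partial/\partial x_i$ is $-2\sum d_i\,\partial/\partial x_i$.

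Consequently $x_{12}^ad_{12}^b\in\fc$ implies $d_{12}^{a+b}\in\fc$. But $[M_{(n-1,0)}]$ lies in $\ker\sigma_\hz$ for degree reasons, and $d_{12}^{n-1}[M_{(n-1,0)}]=1$. So $a+b\ge n$. This proves \eqref{eq:pair} and finishes the proof of Theorem \ref{thm:main}.\qed

\begin{proof}[Proof of Theorem \ref{thm:haiman} when no point lies on three components]
Each cut now has $\Delta_p=(\xi_i-\xi_j)^\delta$ for a single pair $i,j$. By Theorem \ref{thm:rel} and Lemma \ref{lem:alg}(1), the kernel of its splitting map is killed by $I_{ij}^\delta$. Let $\lambda_i$ be the partition into $\{i\}$ and its complement. Composing cuts gives $\prod_{j\ne i}I_{ij}^{n_{ij}}\subset\fc_{\lambda_i}$. For fixed $i$ the ideals $I_{ij}$ are generated by disjoint sets of coordinates, so this product equals the intersection and contains $J_\hz$. By Definition \ref{def:alg}, $\fc_\hz=\bigcap_i\fc_{\lambda_i}$. Hence $J_\hz\subset\fc_\hz$.
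\end{proof}

\section{Example: The curves $v^m=u^{km}$}\label{sec:ex}

We may assume $m\ge2$. Write $\gamma=\gamma_\hz:V_\hz\to V$ and $\gamma_{ij}=\gamma_{\nu_{ij}\hz}:V_\hz\to V_{\nu_{ij}}$.

\subsection{Purity and the gluing map}

The next proposition holds for any curve and completes the proof of Theorem \ref{thm:haiman}.

\begin{proposition}\label{prop:pure}
If all $U^{[n]}$ have pure cohomology, then $\gamma$ is surjective, $\ker\gamma=\sum_{i<j}\ker\gamma_{ij}$, and $\fc_\hz=J_\hz$.
\end{proposition}

\begin{proof}
Denote graded duals and transposes by $*$, and let $R=\Q[d_1,\dots,d_m]$. Put $U_i=C\setminus\{c_1,\dots,c_i\}$. The divisor $\iota_i(U_{i-1}^{[n-1]})$ has complement $U_i^{[n]}$, which gives a Gysin sequence of mixed Hodge structures
\[
H^{l-1}(U_i^{[n]})\to H^{l-2}(U_{i-1}^{[n-1]})(-1)\xrightarrow{\ d_i^*\ }H^l(U_{i-1}^{[n]})\to H^l(U_i^{[n]}).
\]
By descending induction on $i$ and induction on $n$, all $U_i^{[n]}$ are pure. The connecting maps then vanish by weights. So $d_1,\dots,d_m$ is a regular sequence on $V^*$, and $V^*$ is a free graded $R$-module. The module $Q=V_\hz^*$ is free too, because $V_\hz=\bigotimes_iW_{\{i\}}\otimes\Q[x_i,y_i]$.

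Since $\sigma_\hz^*\gamma^*=\Delta_\hz(d)$, the map $\gamma^*$ is injective. So $\gamma$ is surjective, and the image $Q'\subset Q$ of $\gamma^*$ is free. Let $Q_{ij}\subset Q$ be the image of $\gamma_{ij}^*$. From $\gamma=\gamma_{\nu_{ij}}\gamma_{ij}$ and $\sigma_{\nu_{ij}}\gamma=\Delta_{\nu_{ij}}(d)\gamma_{ij}$ we get
\[
\Delta_{\nu_{ij}}(d)\,Q_{ij}\subset Q'\subset Q_{ij}.
\]
An element of $\bigcap Q_{ij}$ therefore has coordinates, in a basis of $Q'$, whose denominators divide every $\Delta_{\nu_{ij}}(d)$. These polynomials have no common factor, so $Q'=\bigcap Q_{ij}$. Dualizing gives the formula for $\ker\gamma$.

Finally, $\ker\sigma_\hz=\gamma(\ker\Delta_\hz(d))$ by surjectivity. Since $Q$ is free, $\Delta_\hz(d)Q=\bigcap d_{ij}^{n_{ij}}Q$, so $\ker\Delta_\hz(d)=\sum\ker d_{ij}^{n_{ij}}$ on $V_\hz$. The map $\gamma_{ij}$ sends $\ker d_{ij}^{n_{ij}}$ into $V_{\nu_{ij}}^\circ$, which is killed by $J_\hz$ by \eqref{eq:pair}. So $J_\hz$ kills $\ker\sigma_\hz$.
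\end{proof}

From now on $C$ is the curve of Theorem \ref{thm:conj} and the $c_i$ are the added points. So $U=\{F=0\}\subset\A^2$ with $F=\prod_i(v-\rho_iu^k)$. Give $u,v$ the weights $1,k$, and let $C_0^{[n]}$ be the punctual Hilbert scheme at the origin.

\begin{lemma}\label{lem:pure}
All $U^{[n]}$ have pure cohomology.
\end{lemma}

\begin{proof}
Let $E_+\subset E$ be spanned by the monomials of weight $<km$. Let $X_+\subset(\A^2)^{[n]}\times E_+$ be the relative Hilbert scheme of the affine curves $F+G=0$. We claim that $X_+$ is smooth along $C_0^{[n]}$.

At a point of $C_0^{[n]}$, the matrix $M$ of Section \ref{sec:geom} has eigenvalues $\rho_iu^k$, so it can be triangularized over $\C\{u\}$. Varying its diagonal entries varies the characteristic polynomial by $\sum_ih_i(u)\prod_{j\ne i}(v-\rho_ju^k)$, with $h_i$ arbitrary. By Lagrange interpolation, every monomial of $E$ of weight $\ge k(m-1)$ has this form. By Lemma \ref{lem:lift}, the map $X_n\to E$ is transverse to $E_+$, which proves the claim.

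The map $X_+\to\operatorname{Sym}^n\A^2\times E_+$ is proper and $\C^*$-equivariant, and the action contracts the target to the origin. The fiber over the origin is $C_0^{[n]}$. So $X_+$ is smooth everywhere, and restriction gives $H^*(X_+)\cong H^*(C_0^{[n]})$. For the same reason $H^*(U^{[n]})\cong H^*(C_0^{[n]})$. As $X_+$ is smooth and $C_0^{[n]}$ is projective, this cohomology is pure.
\end{proof}

\subsection{Computation of the $A$-module}

\begin{proof}[Proof of Theorem \ref{thm:conj}]
Each $C_i$ is $\mathbb P^1$, so $V_\hz=\Q[x_1,\dots,x_m,y_1,\dots,y_m]$ by \cite{R}. The map $\gamma_{ij}$ is the gluing map of $C_i\cup C_j$, tensored with the identity. By Proposition \ref{prop:pure} and Lemma \ref{lem:pure}, it suffices to treat $m=2$ and to show that the surjection $\gamma$ has kernel
\[
K=\sum_{l=1}^kx_{12}^l\ker d_{12}^l .
\]

Any $w\in\ker d_{12}^l$ equals $d_{12}^{k-l}w'$ for some $w'\in\ker d_{12}^k$. Then $\gamma w'\in\ker\sigma_\hz$, which is killed by $I_{12}^k$. So $\gamma(x_{12}^lw)=0$, and $K\subset\ker\gamma$.

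The quotient by $K$ is free over $\Q[x_1,y_1+y_2]$ on the monomials $x_{12}^a(y_1-y_2)^b$ with $b\ge k$ or $a\le b<k$. Graded by number of points, its Hilbert series is $(1-q)^{-2}Z(q)$, where
\[
Z(q)=\frac{q^k}{(1-q)^2}+\sum_{0\le a\le b<k}q^{a+b}.
\]
Since $\gamma$ is surjective, $V$ lies in even homological degrees. The smooth locus of $C$ consists of two affine lines, so the Hilbert series of $V$ is $(1-q)^{-2}\sum_n\chi(C_0^{[n]})q^n$. It remains to show that this last sum is $Z(q)$.

The Euler characteristic may be computed on the homogeneous ideals $\cI\subset\C[u,v]/(F)$. The piece of weight $l$ of this ring has dimension $1$ for $0\le l<k$ and $2$ for $l\ge k$, and multiplication by $u$ is injective. Let $\alpha\le\beta$ be the first weights in which $\cI$ has dimension at least $1$, respectively $2$. Then $\beta\ge k$, and the colength is $\alpha+\beta-k$.

If $\alpha=\beta$ there is one ideal. If $\alpha<\beta$, the ideal is determined by its line $\ell$ in weight $\alpha$. This line is arbitrary if $\beta\le\alpha+k$, and otherwise must satisfy $v\ell\subset u^k\ell$.
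\begin{itemize}
\item For $k\le\alpha<\beta$ we get either $\mathbb P^1$ or two points, so the Euler characteristic is $2$. Together with the case $\alpha=\beta$, these ideals contribute $q^k/(1-q)^2$.
\item For $\alpha<k$ we have $\ell=\C u^\alpha$ and $v\ell\not\subset u^k\ell$. So there is exactly one ideal for each $\beta$ with $k\le\beta\le\alpha+k$. With $a=\beta-k$ and $b=\alpha$, these contribute the second term of $Z(q)$.
\end{itemize}
The two Hilbert series agree, so $K=\ker\gamma$.
\end{proof}

\end{document}
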